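\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\N{\mathcal N}
\def\cc{\mathfrak c}
\let\eps=\varepsilon
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A local limit theorem in Diophantine approximation]
{Mixing in infinite measure and local limit theorem:
the case of weighted Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diophantine approximation, space of lattices, local limit theorem,
mixing, infinite measure}

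\begin{abstract}
We study the exact number of solutions of a random system of $m$ Diophantine
inequalities in $n$ variables at the critical exponent. For all $m+n\ge3$ and
all weights, we prove a local limit theorem with a power saving error term.
This refines the central limit theorems of Dolgopyat, Fayad and Vinogradov and
of Bj\"orklund and Gorodnik. We also show that the number of solutions
equidistributes in residue classes. The local limit theorem is obtained as a
mixing property of a $\ZZ$-extension of a diagonal action on the space of
lattices, started from a singular measure. A cancellation inside a copy of
$SL_2(\RR)$ takes the place of the usual spectral gap of the twisted operators.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\theta$ be a real $m\times n$ matrix and let $b_i,w_i>0$, with
$w_1+\dots+w_m=n$. A basic quantity in metric Diophantine approximation is the
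number $\N_Q(\theta)$ of pairs $\pm(p,q)\in\ZZ^m\times\ZZ^n$ such that
\begin{equation}\label{system}
0<\|q\|<Q\quad\mbox{and}\quad
|p_i+(\theta q)_i|<b_i\|q\|^{-w_i},\qquad i=1,\dots,m .
\end{equation}
We are interested in its law when $\theta$ is chosen uniformly modulo $1$ and
$Q$ is large.

The law of large numbers $\N_Q\sim\cc\log Q$ goes back to Schmidt
\cite{Schmidt}. When $m=n=1$, continued fractions lead to a central limit
theorem with normalization $\sqrt{\log Q\,\log\log Q}$, see \cite{Fuchs}. In
higher dimension, the convergence in distribution
\begin{equation}\label{CLT}
\frac{\N_Q-\cc\log Q}{\sqrt{\log Q}}\Longrightarrow N(0,\sigma^2)
\end{equation}
was proved by Dolgopyat, Fayad and Vinogradov \cite{DFV} for equal weights,
with martingale techniques. Bj\"orklund and Gorodnik \cite{BG} proved it for
arbitrary $w_i$ and $m\ge2$, with cumulants. Aggarwal and Ghosh have treated
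inhomogeneous approximation, congruence conditions and best approximations
\cite{AG1,AG2}.

These theorems locate $\N_Q$ in windows of length of order $\sqrt{\log Q}$.
They do not give the probability of a single value, and they do not even show
that $\N_Q$ is odd half of the time. To our knowledge, no local result was
available for $m+n\ge3$. We prove in all these dimensions that, uniformly in
$k\in\ZZ$,
\begin{equation}\label{LLT}
\Leb(\N_Q=k)=
\frac{e^{-\frac{(k-\cc\log Q)^2}{2\sigma^2\log Q}}}{\sqrt{2\pi\sigma^2\log Q}}
+O\big((\log Q)^{-1+\eps}\big).
\end{equation}
Weights are also allowed on the coordinates of $q$. The case $m=n=1$, where the
variance is infinite, is not treated here.

Our starting point is the method used by P\`ene \cite{Pene} for the periodic
Sinai billiard. There, mixing of a $\ZZ^d$-extension is identified with a local
limit theorem carrying an observable at each end of the orbit. Fourier inversion
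reduces the latter to the study of twisted operators, which have a dominating
eigenvalue at small frequencies and contract at the other ones, as in the
Nagaev--Guivarc'h method \cite{Nag,GH}. By the Dani correspondence, $\N_Q$ is a
Birkhoff sum of an integer valued function over a diagonal action on the space
of lattices, so that \eqref{LLT} is a statement of this type.

Three difficulties appear. First, the action is only partially hyperbolic, and
we have no Banach space on which the twisted operators are quasicompact. (For
local limit theorems for other partially hyperbolic maps, see
\cite{Gouezel,CF1,CF2}.) Second, the observable is discontinuous and unbounded.
Third, the initial lattice lies on a torus of measure zero. When the weights
differ, this torus has smaller dimension than the unstable leaves, and it cannot
be thickened at a polynomial cost as in \cite{DFV}.

Our main step addresses the three points together. We show that the twisted
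iterates oscillate along a \emph{single} root subgroup tangent to the torus.
The proof takes place in the copy of $SL_2(\RR)$ containing this subgroup, and
it uses no moment of the observable. Obtaining cancellation from loops of stable
and unstable holonomies is an idea which comes from the work of Brin
\cite{Brin}, Katok and Kononenko \cite{KK} and Dolgopyat \cite{Dol}. We find a
suitable loop by means of Rogers' formula. The estimate is then carried to the
torus by the equidistribution theorem of Kleinbock and Margulis \cite{KM2}. At
small frequencies we use a recursion in the style of Tikhomirov \cite{Tik}.

Section \ref{sec:main} contains the statements. In Section \ref{sec:gene} we
prove a general contraction estimate for $\ZZ$-extensions. Its assumptions are
checked for the space of lattices in Section \ref{sec:lat}, and the main results
are proved in Section \ref{sec:proofs}. The variance is computed in Appendix
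\ref{sec:var}.

\section{Main results for systems of Diophantine inequalities}\label{sec:main}

We fix $m,n\ge1$ with $D:=m+n\ge3$, and positive numbers $b_i,w_i$ ($i\le m$)
and $w'_j$ ($j\le n$) with $\sum_iw_i=\sum_jw'_j=n$. The size $\|y\|$ of
$y\in\RR^n$ is of one of the two following kinds:
\begin{itemize}
\item $\|\cdot\|$ is an arbitrary norm, and $w'_j=1$ for every $j$;
\item $\|y\|=\max_j|y_j|^{1/w'_j}$.
\end{itemize}
We assume that $\|q\|\ge1$ on $\ZZ^n\setminus\{0\}$. This is only a
normalization, since multiplying the norm by a constant amounts to rescaling $Q$
and the $b_i$. The function $\N_Q$ given by \eqref{system} is defined on the
torus $\TT$ of $m\times n$ matrices modulo $1$, which carries the Lebesgue
probability measure $d\theta$. We set
\[
\cc:=2^{m-1}n\,b_1\cdots b_m\vol\{\|y\|<1\},\qquad
\sigma^2:=\cc\left(\frac{2\zeta(D-1)}{\zeta(D)}-1\right),
\]
\[
\mathfrak g_Q(k):=\frac1{\sqrt{2\pi\sigma^2\log Q}}
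\exp\left(-\frac{(k-\cc\log Q)^2}{2\sigma^2\log Q}\right).
\]

\subsection{Local limit theorem and mixing}

\begin{theorem}\label{thmLLT}
For every $\eps>0$, as $Q\to+\infty$,
\[
\sup_{k\in\ZZ}\big|\Leb(\N_Q=k)-\mathfrak g_Q(k)\big|
=O\big((\log Q)^{-1+\eps}\big).
\]
\end{theorem}

This is a special case of a mixing result, for which we need some notation.
Let $G=SL_D(\RR)$, and let $X=G/SL_D(\ZZ)$ be the space of unimodular lattices,
with its invariant probability measure $\mu$. We write
\[
\Lambda_\theta:=\{(p+\theta q,q):(p,q)\in\ZZ^D\},\qquad
a_s:=\diag(e^{w_1s},\dots,e^{w_ms},e^{-w'_1s},\dots,e^{-w'_ns}).
\]
Let $|g|$ be the distance from $g$ to the identity for a right invariant
Riemannian metric. For a Borel function $\Phi$ on $X$, we put
\[
\osc_\delta\Phi(x):=\sup_{|g|\le\delta}|\Phi(gx)-\Phi(x)|,\qquad
\|\Phi\|_*:=\sup|\Phi|+\sup_{\delta>0}\frac{\mu(\osc_\delta\Phi)}\delta .
\]
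Bounded Lipschitz functions, and indicators of compact sets with smooth
boundary, have finite norm. For a function $\phi$ on $\TT$, we write
$\|\phi\|_{Lip}$ for the sum of its uniform norm and of its Lipschitz constant.

\begin{theorem}\label{thmMIX}
For every $\eps>0$ there exists $C>0$ such that, for all $Q\ge3$, $k\in\ZZ$,
$\phi:\TT\to\mathbb C$ and $\psi:X\to\mathbb C$,
\[
\left|\int_{\{\N_Q=k\}}\phi(\theta)\,\psi(a_{\log Q}\Lambda_\theta)\,d\theta
-\mathfrak g_Q(k)\,\mu(\psi)\int_\TT\phi\,d\theta\right|
\le\frac{C\|\phi\|_{Lip}\|\psi\|_*}{(\log Q)^{1-\eps}} .
\]
\end{theorem}

Let us explain the link with infinite measure. For $y\ne0$, set
\[
\Theta(x,y):=\max_i\frac{|x_i|\,\|y\|^{w_i}}{b_i},\qquad E:=\{\Theta<1\},\qquad
E(s,s'):=E\cap\{e^s\le\|y\|<e^{s'}\}.
\]
Then $a_sE(s,s')=E(0,s'-s)$ and $\vol E(s,s')=2\cc(s'-s)$. For a symmetric set
$B\subset\RR^D$, let $\mathsf n_B(\Lambda)$ be the number of pairs of nonzero
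vectors $\pm v$ of $\Lambda$ lying in $B$. We define
\[
T:=a_1,\qquad\kappa_s:=\mathsf n_{E(0,s)},\qquad\kappa:=\kappa_1,\qquad
S_N:=\sum_{j=0}^{N-1}\kappa\circ T^j=\kappa_N .
\]
If $\log Q=N+s$, with $N$ an integer and $s\in[0,1)$, then
\begin{equation}\label{dani}
\N_Q(\theta)=S_N(\Lambda_\theta)+\kappa_s(T^N\Lambda_\theta).
\end{equation}
The map $(x,j)\mapsto(Tx,j+\kappa(x))$ of $X\times\ZZ$ preserves the product of
$\mu$ and of the counting measure. Theorem \ref{thmMIX} is a mixing estimate for
this $\ZZ$-extension, with an initial measure carried by
$\{\Lambda_\theta:\theta\in\TT\}\times\{0\}$.

\subsection{Distribution in residue classes}

The heart of the matter is the following bound, which holds up to the frequency
$\pi$.

\begin{theorem}\label{thmFOURIER}
There exist $C,c>0$ such that, for $1\le Q'\le Q$ and $|t|\le\pi$, with
$h:=\log(Q/Q')$,
\[
\left|\int_\TT\phi(\theta)\,e^{it(\N_Q-\N_{Q'})(\theta)}\,
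\psi(a_{\log Q}\Lambda_\theta)\,d\theta\right|
\le C\|\phi\|_{Lip}\|\psi\|_*(1+h)^{3/2}e^{-c|t|\sqrt h}.
\]
\end{theorem}

\begin{corollary}\label{coro}
There exist $C,c>0$ such that, for all integers $M\ge2$ and $j$, and all
$Q\ge3$,
\[
\left|\Leb(\N_Q\equiv j\bmod M)-\frac1M\right|
\le C(\log Q)^{3/2}e^{-c\sqrt{\log Q}/M}.
\]
Moreover, for almost every $\theta$ and for all $M$ and $j$, the set
$\{s\ge0:\N_{e^s}(\theta)\equiv j\bmod M\}$ has density $1/M$.
\end{corollary}

In what follows, $C$ and $c$ are positive constants which may change from line
to line. They depend only on the data fixed above, and on $\eps$ when it
appears.

\section{A general result for $\ZZ$-extensions and key ideas}\label{sec:gene}

In this section $(X,\mu)$ is any probability space, endowed with a measure
preserving action of $H=SL_2(\RR)$ and with an invertible measure preserving map
$T$. Let $\kappa:X\to\ZZ$ be measurable, with Birkhoff sums $S_j$. We write
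$|g|$ for a right invariant Riemannian distance to the identity in $H$, and
\[
u^+(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad
u^-(r)=\begin{pmatrix}1&0\\r&1\end{pmatrix},\quad
z_\beta=\begin{pmatrix}\beta&0\\0&\beta^{-1}\end{pmatrix}.
\]
We use the unitary operators
\[
\rho(g)\Phi:=\Phi\circ g^{-1},\qquad V_t\Phi:=e^{it\kappa}\,\Phi\circ T .
\]
As in \cite{Pene}, the formula behind the local limit theorem is
\[
\mathbf 1_{\{S_N=k\}}\,v\circ T^N
=\frac1{2\pi}\int_{-\pi}^\pi e^{-itk}\,V_t^Nv\,dt .
\]
Since $V_t$ is unitary, $V_t^Nv$ is not small. We show that its averages along
short pieces of $u^+$-orbits are small.

\begin{hypothesis}\label{HYP}
\begin{itemize}
\item[(i)] There exists $\lambda>1$ such that
$Tu^\pm(r)=u^\pm(\lambda^{\pm1}r)T$ for all $r$, and $T$ commutes with every
$z_\beta$.
\item[(ii)] $\mu(\kappa\circ g\ne\kappa)\le C|g|$ for every $g\in H$.
\item[(iii)] For every $\Phi\in L^2(\mu)$,
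\[
\|\Phi-\mu(\Phi)\|_2\le C\sup_{\pm,\,|r|\le1}\|\rho(u^\pm(r))\Phi-\Phi\|_2 .
\]
\item[(iv)] $\liminf_{\beta\downarrow1}\ \sup_{j\ge1}\
\mu\big(|S_j-S_j\circ z_\beta^{-1}|=1\big)>0$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{thmGENE}
Assume Hypothesis \ref{HYP}. There exist $C,c>0$ with the following property.
Let $|t|\le\pi$, let $L\ge1$ be an integer, and let $v$ satisfy
$\|v\|_\infty\le1$ and $\|v\circ g-v\|_1\le|g|$ for all $g\in H$. Then there is
a probability measure $\nu$, supported in
$\{|r|\le\min(1,Ce^{-c|t|\sqrt L})\}$, such that
\[
\left\|\int\rho(u^+(r))V_t^Lv\,d\nu(r)\right\|_2
\le CL^{3/2}e^{-c|t|\sqrt L}.
\]
\end{theorem}

\subsection{Twisted holonomies}

We set
\[
K_r^-:=\sum_{k\ge0}\big(1-\rho(u^-(r))\big)(\kappa\circ T^k),\qquad
K_r^+:=-\sum_{k\ge1}\big(1-\rho(u^+(r))\big)(\kappa\circ T^{-k}).
\]
By (i) and (ii), the $k$-th term of each series vanishes outside a set of
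measure $C\lambda^{-k}|r|$. So $K_r^\pm$ is almost surely a finite sum of
integers, and
\begin{equation}\label{Ksmall}
\mu(K_r^\pm\ne0)\le C|r| .
\end{equation}
The definitions give
\[
K^\pm_{r+r'}=K^\pm_r+\rho(u^\pm(r))K^\pm_{r'},\qquad
K^\pm_{\lambda^{\pm1}r}\circ T=K^\pm_r-\big(1-\rho(u^\pm(r))\big)\kappa .
\]
Hence the unitary operators $W_r^\pm:=e^{itK_r^\pm}\rho(u^\pm(r))$ satisfy
\begin{equation}\label{comm}
W^\pm_{r+r'}=W^\pm_rW^\pm_{r'},\qquad W_r^\pm V_t=V_tW^\pm_{\lambda^{\pm1}r}.
\end{equation}
Due to \eqref{Ksmall}, we also have
\begin{equation}\label{untwist}
\|W_r^\pm\Phi-\rho(u^\pm(r))\Phi\|_2\le C|r|^{1/2}\|\Phi\|_\infty .
\end{equation}

\begin{proposition}\label{gap}
There exists $c_0>0$ such that, for $|t|\le\pi$ and $\Phi\in L^2(\mu)$,
\[
\sup_{\pm,\,|r|\le1}\|W_r^\pm\Phi-\Phi\|_2\ge c_0|t|\,\|\Phi\|_2 .
\]
\end{proposition}

\begin{proof}
We first build a loop. For $r>0$ and $\beta=1+r^2$, a matrix computation gives
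\[
z_\beta=u^-(-r/\beta)\,u^+(r)\,u^-(r)\,u^+(-r/\beta).
\]
Therefore
\[
\mathbf W:=W^-_{-r/\beta}W^+_rW^-_rW^+_{-r/\beta}=e^{itK}\rho(z_\beta),
\]
where $K$ is integer valued, does not depend on $t$, and satisfies
$\mu(K\ne0)\le Cr$ by \eqref{Ksmall}. Since $z_\beta$ commutes with $T$,
\[
V_t^j\mathbf WV_t^{-j}\mathbf W^{-1}=e^{it\Delta},\qquad
\Delta:=S_j-S_j\circ z_\beta^{-1}+K\circ T^j-K .
\]
By (iv), we can fix $r$ small, and then $j$, so that $A:=\{|\Delta|=1\}$ has
positive measure. By \eqref{comm}, multiplication by $e^{it\Delta}$ is a product
of a finite number $J$ of operators $W^\pm_{r'}$ with $|r'|\le1$, and $J$ does
not depend on $t$.

Now let $\|\Phi\|_2=1$, and call $\eta$ the supremum in the statement. Since
$|W^\pm_r\Phi|=\rho(u^\pm(r))|\Phi|$, assumption (iii) gives
$\||\Phi|-\mu(|\Phi|)\|_2\le C\eta$, and so $\||\Phi|-1\|_2\le C\eta$. It
follows that
\[
J\eta\ge\|(e^{it\Delta}-1)\Phi\|_2\ge|e^{it}-1|\,\|\mathbf 1_A\Phi\|_2
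\ge\frac2\pi|t|\big(\mu(A)^{1/2}-C\eta\big).
\]
As $|t|\le\pi$, this gives $\eta\ge c_0|t|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmGENE}}

If $|t|\sqrt L$ is smaller than a fixed constant, we take for $\nu$ the Dirac
mass at $0$. So we may assume that $\ell:=\lceil|t|\sqrt L\rceil$ is large. We
put $\delta:=\lambda^{-\ell/2}$ and $V:=V_t$. We write $\Phi\approx\Phi'$ when
$\|\Phi-\Phi'\|_2\le C(L\delta)^{1/2}$.

Let $\mathfrak m$ be a probability measure on $\{g\in H:|g|\le\delta\}$ obtained
by rescaling a fixed smooth density in exponential coordinates. Its left and
right translates by $g$ differ from it by $O(|g|/\delta)$ in total variation.
Set $M:=\int\rho(g)\,d\mathfrak m(g)$. The operators $M$, $V$ and $W_r^\pm$ are
contractions of both $L^2$ and $L^\infty$.

\emph{Step 1: two absorption rules.} Let $\|\Phi\|_\infty\le1$. If
$|r|\le\delta^2$, then \eqref{untwist} and the property of $\mathfrak m$ give
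$MW_r^\pm\Phi\approx M\Phi$ and $W_r^\pm M\Phi\approx M\Phi$. Using
\eqref{comm}, we deduce that, for $|r|\le1$ and $j\ge\ell$,
\begin{align}
MV^jW_r^+\Phi&=MW^+_{\lambda^{-j}r}V^j\Phi\approx MV^j\Phi,\label{absplus}\\
W_r^-V^\ell M\Phi&=V^\ell W^-_{\lambda^{-\ell}r}M\Phi\approx V^\ell M\Phi.
\label{absminus}
\end{align}

\emph{Step 2: smoothing the iterates.} Set $v_k:=V^kv$ for $0\le k\le L$. Each
$g$ in the support of $\mathfrak m$ can be written $g=u^+(r(g))g'$, with $g'$
lower triangular and $|r(g)|+|g'|\le C\delta$. By (i), for every $j\ge0$, we
have $T^jg'^{-1}=g_jT^j$ with $g_j\in H$ and $|g_j|\le C\delta$. Since
\[
v_k=v\circ T^k\prod_{j<k}e^{it\kappa\circ T^j},
\]
(ii) and the assumption on $v$ give $\|\rho(g')v_k-v_k\|_1\le C(k+1)\delta$.
Hence $\rho(g')v_k\approx v_k$ and, by \eqref{untwist},
\begin{equation}\label{future}
\rho(g)v_k\approx\rho(u^+(r(g)))v_k\approx W^+_{r(g)}v_k .
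\end{equation}
We apply $MV^{2\ell}$, use \eqref{absplus} and integrate over $g$. For
$k+2\ell\le L$, this yields
\begin{equation}\label{insert}
Mv_{k+2\ell}\approx MV^{2\ell}Mv_k .
\end{equation}

\emph{Step 3: contraction.} Put $y_k:=\|Mv_k\|_2$ and $\Phi:=V^\ell Mv_k$, so
that $\|\Phi\|_2=y_k$ and $\|\Phi\|_\infty\le1$. By Proposition \ref{gap}, there
is an operator $W=W_r^\pm$, with $|r|\le1$, such that
$\|W\Phi-\Phi\|_2\ge c_0|t|y_k/2$. The parallelogram identity gives
\[
\left\|\frac{\Phi+W\Phi}2\right\|_2^2
\le\left(1-\frac{c_0^2t^2}{16}\right)y_k^2 .
\]
Moreover $MV^\ell W\Phi\approx MV^\ell\Phi$. This is \eqref{absplus} if the sign
is $+$, and it follows from \eqref{absminus} if the sign is $-$. Therefore, by
\eqref{insert},
\[
Mv_{k+2\ell}\approx MV^\ell\,\frac{\Phi+W\Phi}2,\qquad\mbox{and so}\qquad
y_{k+2\ell}\le e^{-c_0^2t^2/32}\,y_k+C(L\delta)^{1/2}.
\]
Iterating $\lfloor L/2\ell\rfloor$ times, we obtain
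\[
y_L\le Ce^{-ct^2L/\ell}+CL^{3/2}\delta^{1/2}\le CL^{3/2}e^{-c|t|\sqrt L}.
\]
Let $\nu$ be the image of $\mathfrak m$ by $g\mapsto r(g)$. By \eqref{future},
$\int\rho(u^+(r))v_L\,d\nu(r)\approx Mv_L$, which concludes the proof. \qed

\section{The space of lattices}\label{sec:lat}

We return to the notation of Section \ref{sec:main}.

\subsection{Classical facts}

Let $A,B\subset\RR^D$ be bounded symmetric Borel sets. The formulas of Siegel
\cite{Siegel} and of Rogers \cite{Rogers}, the latter being valid for $D\ge3$,
read
\begin{equation}\label{rogers}
\mu(\mathsf n_B)=\frac{\vol B}2,\qquad
\Cov_\mu(\mathsf n_A,\mathsf n_B)
=\frac12\sum_{\substack{k,l\ge1\\ \gcd(k,l)=1}}\vol(k^{-1}A\cap l^{-1}B).
\end{equation}
In particular $\mu(\kappa)=\cc$. Moreover $\mathsf n_B\in L^p(\mu)$ for every
$p<D$, see \cite[Lemmas 3.1 and 3.10]{EMM}.

We also use two results of Kleinbock and Margulis \cite{KM1,KM2}, in the form
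given in \cite[Theorem 2.1 and Corollary 2.4]{BG}. There exist $C,c>0$ and an
integer $k_*$ such that, for $\Phi,\Phi'\in C_c^\infty(X)$, $g\in G$ and
$k\ge0$,
\begin{align}
|\mu(\Phi\circ g\cdot\Phi')-\mu(\Phi)\mu(\Phi')|
&\le C\|g\|^{-c}\,\mathcal S(\Phi)\,\mathcal S(\Phi'),\label{mixing}\\
\left|\int_\TT\Phi(T^k\Lambda_\theta)\,d\theta-\mu(\Phi)\right|
&\le Ce^{-ck}\,\mathcal S(\Phi).\label{equid}
\end{align}
Here $\|g\|$ is a matrix norm, and $\mathcal S(\Phi)$ is the largest uniform
norm of the derivatives of $\Phi$ of order at most $k_*$ along a fixed basis of
the Lie algebra.

\begin{lemma}\label{rough}
Up to a change of $C$ and $c$, \eqref{mixing} and \eqref{equid} hold for all
bounded Borel functions, with $\|\cdot\|_*$ in place of $\mathcal S$.
\end{lemma}

\begin{proof}
Multiplying by cutoff functions which tend to $1$ and have uniformly bounded
derivatives, we first remove the assumption of compact support. Now let $\Phi$
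be real. Let $\Phi^\pm(x)$ be the average of $(\Phi\pm\osc_\delta\Phi)(gx)$ for a
rescaled smooth density on $\{|g|\le\delta\}$. Then
\[
\Phi^-\le\Phi\le\Phi^+,\qquad\mu(\Phi^+-\Phi^-)\le2\delta\|\Phi\|_*,\qquad
\mathcal S(\Phi^\pm)\le C\delta^{-k_*}\|\Phi\|_* .
\]
We take for $\delta$ a small power of $\|g\|^{-1}$, or of $e^{-k}$.
\end{proof}

The following rules come directly from the definition of $\|\cdot\|_*$. We have
$\||\Phi|\|_*\le\|\Phi\|_*$ and $\|\Phi\Phi'\|_*\le\|\Phi\|_*\|\Phi'\|_*$. For a
product of functions bounded by $1$, the norm is at most the sum of the norms.
The norm of an average is at most the average of the norms. Composition with $g$
multiplies the norm by at most $\|\mathrm{Ad}\,g\|$. In particular
$\|\Phi\circ T^j\|_*\le e^{Cj}\|\Phi\|_*$.

If $\kappa_s(g\Lambda)\ne\kappa_s(\Lambda)$ for some $|g|\le\delta\le1$ and
$s\in[0,1]$, then $\Lambda$ has a nonzero vector within distance $C\delta$ of the
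boundary of $E(0,s)$. This boundary is piecewise Lipschitz, so this
neighbourhood has volume $O(\delta)$. By Siegel's formula,
\begin{equation}\label{osckappa}
\mu(\osc_\delta\kappa_s\ne0)\le C\delta\qquad(0\le s\le1).
\end{equation}
Consequently $\|F\circ\kappa_s\|_*\le C\sup|F|$ for every bounded function $F$
on $\ZZ$.

\subsection{Verification of the hypothesis}

We let $H=SL_2(\RR)$ act on the coordinates $(x_1,y_1)$ of
$\RR^D=\RR^m\times\RR^n$, and trivially on the other ones. Thus
$u^+(r)\Lambda_\theta=\Lambda_{\theta+re_{11}}$, where $e_{11}$ is the
elementary matrix.

\begin{proposition}\label{verif}
Hypothesis \ref{HYP} holds for $(X,\mu,T,\kappa)$, with $\lambda=e^{w_1+w_1'}$.
\end{proposition}

\begin{proof}
Item (i) is a matrix computation, and (ii) follows from \eqref{osckappa}.

By \eqref{mixing}, the matrix coefficients of a dense set of zero mean vectors of
$L^2(\mu)$ belong to $L^p(H)$, for one fixed $p<\infty$. So a tensor power of
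this representation of $H$ is weakly contained in the regular representation
\cite{CHH}. Since $H$ is not amenable, there are no almost invariant vectors of
zero mean. Every compact subset of $H$ is contained in a power of
$\{u^\pm(r):|r|\le1\}$, and (iii) follows.

Let us prove (iv). Let $\beta=1+\eta$ with $\eta>0$ small, let $z=z_\beta$, and
let
\[
B_j:=E(0,j)\,\triangle\,zE(0,j).
\]
As $S_j\circ z^{-1}=\mathsf n_{zE(0,j)}$, we have $|S_j-S_j\circ z^{-1}|=1$ as
soon as $\mathsf n_{B_j}=1$.

\emph{Choice of $j$.} The fibre of $E$ above $y$ is a box with half sides
$b_i\|y\|^{-w_i}$. The fibre of $zE$ has half sides $\beta b_1\|y'\|^{-w_1}$ and
$b_i\|y'\|^{-w_i}$ ($i\ge2$), where $y'=(\beta y_1,y_2,\dots,y_n)$. If $n\ge2$,
the first sides differ near $y=(0,1,0,\dots,0)$. If $n=1$, then $m\ge2$ and the
second sides differ. Hence $E\triangle zE$ has positive volume. This set is
invariant under $(a_s)$, and its part lying in $\{e\le\|y\|<e^{j-1}\}$ is
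contained in $B_j$. So $\vol B_j\to+\infty$ as $j\to+\infty$. On the other hand,
\[
|\vol B_{j+1}-\vol B_j|\le\vol\big(E(j,j+1)\triangle zE(j,j+1)\big)
=\vol B_1=O(\eta).
\]
We can thus choose $j=j(\eta)$ such that $B:=B_j$ has volume $1+O(\eta)$.

\emph{Second moment.} For a nonnegative integer $N$, we have
$\mathbf 1_{\{N=1\}}\ge N(2-N)$. So \eqref{rogers} gives
\[
\mu(\mathsf n_B=1)\ge\frac{\vol B}2-\frac{(\vol B)^2}4
-\frac12\sum_{k\ne l}\vol(k^{-1}B\cap l^{-1}B).
\]
The term of index $(k,l)$ is at most $\max(k,l)^{-D}\vol B$, which is summable
because $D\ge3$. We claim that each term tends to $0$ with $\eta$.

Indeed, $z^{-1}$ multiplies $\Theta$ and $\|y\|$ by $1+O(\eta)$. Hence $B$ is
contained in the union of the shell $\{|\Theta-1|\le C\eta\}$ and of the set
\[
\big\{\Theta\le2,\ \min(|\log\|y\||,\,|\log\|y\|-j|)\le C\eta\big\},
\]
which has volume $O(\eta)$. For $k>l$, we have $\Theta(kv)\ge(k/l)\Theta(lv)$.
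So, when $\eta$ is small enough in terms of $k$ and $l$, the points $kv$ and $lv$
cannot both lie in the shell. This proves the claim. By dominated convergence,
the lower limit in (iv) is at least $1/4$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By homogeneity, we assume that $\|\phi\|_{Lip}\le1$ and $\|\psi\|_*\le1$.

\subsection{From the Haar measure to the torus}

For $q\in\ZZ^n\setminus\{0\}$, the vector $\theta q$ is uniformly distributed
modulo $\ZZ^m$. Hence, for every Borel set $B\subset\RR^m$,
\begin{equation}\label{unif}
\int_\TT\#\{p\in\ZZ^m:p+\theta q\in B\}\,d\theta=\vol B .
\end{equation}
Let $\mathsf p_q(\theta)$ be the number of $p$ such that $p+\theta q$ belongs to
the box $\mathsf B_q:=\{|x_i|<b_i\|q\|^{-w_i},\ i\le m\}$. There are $O(e^{nj})$
integer vectors with $e^j\le\|q\|<e^{j+1}$. So \eqref{unif} gives
\begin{equation}\label{first}
\sup_{j\ge0}\int_\TT\kappa(T^j\Lambda_\theta)\,d\theta<\infty .
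\end{equation}
We call \emph{past function of order $k$} the product of $\phi$ by a function of
$(\mathsf p_q(\theta))_{0<\|q\|<e^k}$ which is bounded by $1$.

\begin{lemma}\label{transfer}
Let $\Psi$ be a past function of order $k$, and let $\nu$ be a probability
measure on $[-\delta,\delta]$, with $\delta\le1$. For a bounded Borel function
$\Phi$ on $X$, set $\bar\Phi:=\int\rho(u^+(r))\Phi\,d\nu(r)$. Then
\[
\left|\int_\TT\Psi(\theta)\,\Phi(T^k\Lambda_\theta)\,d\theta\right|
\le\|\bar\Phi\|_2+C\delta\sup|\Phi|+Ce^{-ck}\|\Phi\|_* .
\]
\end{lemma}

\begin{proof}
Replacing $\theta$ by $\theta-\eta e_{11}$ translates $\theta q$ by $\eta q_1$
along the first axis, and $|q_1|\le C\|q\|^{w_1'}$. The symmetric difference of
$\mathsf B_q$ and of such a translate has volume at most
$C|\eta|\,\|q\|^{w_1+w_1'-n}$. By \eqref{unif}, the probability that some
$\mathsf p_q$ with $\|q\|<e^k$ changes is therefore at most
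\[
C|\eta|\sum_{j<k}e^{(w_1+w_1')j}\le C|\eta|\lambda^k .
\]
Taking $\eta=\lambda^{-k}r$, we get
\[
\int_\TT|\Psi(\theta-\lambda^{-k}re_{11})-\Psi(\theta)|\,d\theta\le C|r| .
\]
Moreover $T^k\Lambda_{\theta-\lambda^{-k}re_{11}}=u^+(-r)T^k\Lambda_\theta$. We
change variables in the integral of the statement, and we average over $r$ with
respect to $\nu$. This gives
\[
\left|\int_\TT\Psi(\theta)\,\Phi(T^k\Lambda_\theta)\,d\theta\right|
\le\int_\TT|\bar\Phi|(T^k\Lambda_\theta)\,d\theta+C\delta\sup|\Phi| .
\]
We conclude by applying Lemma \ref{rough} to $|\bar\Phi|$, since
$\||\bar\Phi|\|_*\le C\|\Phi\|_*$.
\end{proof}

\begin{lemma}\label{decor}
For every past function $\Psi$ of order $k$ and every integer $\ell\ge1$,
\[
\left|\int_\TT\Psi(\theta)\,\Phi(T^{k+\ell}\Lambda_\theta)\,d\theta
-\mu(\Phi)\int_\TT\Psi\,d\theta\right|
\le C\|\Phi\|_*\big(e^{-c\ell}+e^{C\ell-ck}\big).
\]
\end{lemma}

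\begin{proof}
We may assume that $\mu(\Phi)=0$. We apply Lemma \ref{transfer} to
$\Phi\circ T^\ell$, with $\nu$ uniform on $[0,\lambda^{-\ell/2}]$. We have
$\|\Phi\circ T^\ell\|_*\le e^{C\ell}\|\Phi\|_*$ and
\[
\rho(u^+(r))(\Phi\circ T^\ell)=\big(\rho(u^+(\lambda^\ell r))\Phi\big)\circ T^\ell .
\]
By Lemma \ref{rough}, the square of the $L^2$-norm of the average is at most
\[
C\|\Phi\|_*^2\int_0^1\!\!\int_0^1\big(1+\lambda^{\ell/2}|r-r'|\big)^{-c}\,dr\,dr'
\le C\|\Phi\|_*^2\,e^{-c\ell}.\qedhere
\]
\end{proof}

\subsection{Large frequencies}

\begin{proof}[Proof of Theorem \ref{thmFOURIER}]
We may assume that $h$ is large. Write $\log Q=N+s$ as in \eqref{dani}. Let
$L:=\lfloor\eps_0h\rfloor$ and $k:=N-L$, where $\eps_0\le1/2$ is a small constant
to be chosen. Then $k\ge\log Q'$ and $k\ge h/2-1$. Set
\[
\Psi:=\phi\,e^{it(\N_{e^k}-\N_{Q'})},\qquad v:=e^{it\kappa_s}\,\psi\circ a_s .
\]
Then $\Psi$ is a past function of order $k$, and $\|v\|_*\le C$ by
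\eqref{osckappa}. Due to \eqref{dani}, the integral to be estimated equals
\[
\int_\TT\Psi(\theta)\,(V_t^Lv)(T^k\Lambda_\theta)\,d\theta .
\]
By Proposition \ref{verif}, Theorem \ref{thmGENE} applies to a constant multiple
of $v$ and provides a measure $\nu$. We use Lemma \ref{transfer} with this
measure and with $\Phi=V_t^Lv$, for which $\|\Phi\|_*\le Ce^{CL}$. The integral
is thus bounded by
\[
CL^{3/2}e^{-c|t|\sqrt L}+Ce^{CL-ck}.
\]
If $\eps_0$ is small enough, the last term is $O(e^{-ch})$. This proves the
theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
We expand the indicator of a residue class in characters $e^{it\,\cdot}$. The
nontrivial ones can be represented with $2\pi/M\le|t|\le\pi$. Since $\N_1=0$,
the first claim follows from Theorem \ref{thmFOURIER} with $Q'=1$.

For such a $t$, set $A_S:=S^{-1}\int_0^S\exp(it\N_{e^s})\,ds$. Theorem
\ref{thmFOURIER} gives $\int_\TT|A_S|^2\,d\theta=O_t(1/S)$. Hence $A_{j^2}\to0$
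almost everywhere. The integrand being bounded, $A_S\to0$ almost everywhere,
which gives the second claim.
\end{proof}

\subsection{Small frequencies}

The next statement plays the role of the expansion of the dominating eigenvalue
in \cite{Pene}. We keep the notation $\log Q=N+s$, and we set
\[
I_Q(t):=\int_\TT\phi(\theta)\,e^{it(\N_Q(\theta)-\cc\log Q)}\,
\psi(a_{\log Q}\Lambda_\theta)\,d\theta,\qquad t_N:=\frac{(\log N)^2}{\sqrt N}.
\]

\begin{proposition}\label{small}
Let $p\in(2,3)$. Uniformly in $|t|\le t_N$, as $Q\to+\infty$,
\[
I_Q(t)=e^{-\frac12\sigma^2t^2\log Q}\,\mu(\psi)\int_\TT\phi\,d\theta
+O_p\big(N^{1-p/2}(\log N)^{12}\big).
\]
\end{proposition}

\begin{proof}
Recall that $f:=\kappa-\cc$ has zero mean and belongs to $L^p(\mu)$. Put
$\ell:=\lceil(\log N)^2\rceil$ and
\[
\xi:=e^{itf}-1,\quad\xi_j(\theta):=\xi(T^j\Lambda_\theta),\quad
\Psi_k:=\phi\prod_{j<k}(1+\xi_j),\quad F_k:=\int_\TT\Psi_k\,d\theta .
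\]
Then $\Psi_k$ is a past function of order $k$, and
$\Psi_{k+1}-\Psi_k=\Psi_k\xi_k$. By \eqref{first},
\begin{equation}\label{slow}
|F_k-F_{k'}|\le C|k-k'|\,|t| .
\end{equation}
By \eqref{osckappa}, $\|\xi\|_*$ and $\||\xi|^3\|_*$ are bounded. Since
$|\xi|\le\min(2,|tf|)$, Lemma \ref{rough} gives
\begin{equation}\label{cube}
\int_\TT|\xi_j|^3\,d\theta\le C|t|^p+O(N^{-10})\qquad\mbox{for }j\ge\ell .
\end{equation}

\emph{A recursion.} Let $\ell^3\le k<N$. We have
\[
F_{k+1}-F_k=\int\Psi_{k-\ell}\,\xi_k
+\sum_{j=1}^\ell\int\Psi_{k-j}\,\xi_{k-j}\,\xi_k .
\]
In the $j$-th term of the sum, we replace $\Psi_{k-j}$ by $\Psi_{k-j-\ell^2}$.
The difference of these two functions is bounded by a sum of $\ell^2$ functions
$|\xi_i|$. By H\"older's inequality and \eqref{cube}, the total cost is
$O(\ell^3|t|^p+N^{-9})$.

We then use Lemma \ref{decor}. For the first integral, the gap is $\ell$ and
$\Phi=\xi$. For the other ones, the gap is $\ell^2$ and
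$\Phi=\xi\cdot\xi\circ T^j$, whose norm is $O(e^{C\ell})$. Since $k\ge\ell^3$,
each error is $O(N^{-10})$. We obtain
\[
F_{k+1}-F_k=\mu(\xi)F_{k-\ell}
+\sum_{j=1}^\ell\mu(\xi\cdot\xi\circ T^j)\,F_{k-j-\ell^2}
+O(\ell^3|t|^p+N^{-9}).
\]
The bounds $|\xi-itf+t^2f^2/2|\le C|tf|^p$ and $|\xi-itf|\le C|tf|^{p-1}$, with
H\"older's inequality, give uniformly in $j$
\[
\mu(\xi)=-\frac{t^2}2\mu(f^2)+O(|t|^p),\qquad
\mu(\xi\cdot\xi\circ T^j)=-t^2\mu(f\cdot f\circ T^j)+O(|t|^p).
\]
These coefficients are $O(t^2)$. So, by \eqref{slow}, we may replace every
$F_{k'}$ on the right hand side by $F_k$, at the cost $O(\ell^3|t|^3)$.
Proposition \ref{variance} now leads to
\begin{equation}\label{recursion}
F_{k+1}=\left(1-\frac{\sigma^2t^2}2\right)F_k+O(\ell^3|t|^p+N^{-9}).
\end{equation}

\emph{The two ends of the orbit.} By \eqref{slow},
$F_{\ell^3}=\int\phi\,d\theta+O(\ell^3t_N)$. The factor in \eqref{recursion}
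belongs to $[0,1]$ for $N$ large, and
\[
\left(1-\frac{\sigma^2t^2}2\right)^{N-\ell-\ell^3}
=e^{-\frac12\sigma^2t^2\log Q}+O(\ell^3t_N^2+Nt_N^4).
\]
Iterating \eqref{recursion}, we get
\[
F_{N-\ell}=e^{-\frac12\sigma^2t^2\log Q}\int_\TT\phi\,d\theta+O(N\ell^3t_N^p).
\]
Finally, by \eqref{first}, removing the times between $N-\ell$ and $\log Q$ from
the exponent changes $I_Q(t)$ by $O(\ell t_N)$. Hence, by Lemma \ref{decor}
applied to $\psi\circ a_s$,
\[
I_Q(t)=\int_\TT\Psi_{N-\ell}(\theta)\,\psi(a_sT^N\Lambda_\theta)\,d\theta
+O(\ell t_N)=\mu(\psi)F_{N-\ell}+O(\ell t_N).
\]
Since $N\ell^3t_N^p=O(N^{1-p/2}(\log N)^{12})$, the proposition follows.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorems \ref{thmMIX} and \ref{thmLLT}]
We may assume that $Q$ is large and that $\eps<1$. By Fourier inversion,
\[
\int_{\{\N_Q=k\}}\phi(\theta)\,\psi(a_{\log Q}\Lambda_\theta)\,d\theta
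=\frac1{2\pi}\int_{-\pi}^\pi e^{-it(k-\cc\log Q)}I_Q(t)\,dt .
\]
By Theorem \ref{thmFOURIER} with $Q'=1$, the range $t_N\le|t|\le\pi$ contributes
$O(N^{3/2}e^{-c(\log N)^2})$. On $|t|\le t_N$, we use Proposition \ref{small}
with $p=3-\eps$. The error term contributes
\[
O\big(t_NN^{1-p/2}(\log N)^{12}\big)=O(N^{-1+\eps}).
\]
The Gaussian integral can be extended to $\RR$ with an error
$O(e^{-c(\log N)^4})$, and
\[
\frac1{2\pi}\int_\RR e^{-it(k-\cc\log Q)}e^{-\frac12\sigma^2t^2\log Q}\,dt
=\mathfrak g_Q(k).
\]
All the errors are uniform in $k$. This proves Theorem \ref{thmMIX}, and Theorem
\ref{thmLLT} is the case $\phi=\psi=1$.
\end{proof}

\begin{remark}
If $D\ge4$, then $\kappa\in L^3(\mu)$ and the proof of Proposition \ref{small}
works with $p=3$. The error in Theorems \ref{thmLLT} and \ref{thmMIX} is then
$O((\log\log Q)^{14}/\log Q)$.
\end{remark}

\appendix
\section{About the variance}\label{sec:var}

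The value of $\sigma^2$ is computed in \cite{BG} when $\|\cdot\|$ is a norm (see
also \cite{DFV}). We repeat the computation in order to cover weights on both
sides and to record the rate.

\begin{proposition}\label{variance}
With $f=\kappa-\cc$, we have
\[
\mu(f^2)+2\sum_{j=1}^\ell\mu(f\cdot f\circ T^j)=\sigma^2+O(e^{-c\ell}).
\]
\end{proposition}

\begin{proof}
Since $\kappa\circ T^j=\mathsf n_{E(j,j+1)}$, formula \eqref{rogers} gives, for
$j\in\ZZ$,
\[
\mu(f\cdot f\circ T^j)=\frac12\sum_{\gcd(k,l)=1}
\vol\big(k^{-1}E(0,1)\cap l^{-1}E(j,j+1)\big).
\]
Fix $k,l\ge1$ and let $r=\max(k,l)$. The sum over $j\in\ZZ$ of the corresponding
volumes is the volume of $k^{-1}E(0,1)\cap l^{-1}E$. This set is a fundamental
domain for the action of $T$ on $k^{-1}E\cap l^{-1}E=r^{-1}E$, and so is
$r^{-1}E(0,1)$. Its volume is therefore $2\cc r^{-D}$. With Euler's function
$\varphi$, we obtain
\[
\sum_{j\in\ZZ}\mu(f\cdot f\circ T^j)
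=\cc\left(1+2\sum_{r\ge2}\frac{\varphi(r)}{r^D}\right)
=\cc\left(\frac{2\zeta(D-1)}{\zeta(D)}-1\right)=\sigma^2 .
\]
Since $\|y\|\le\|ky\|\le k^C\|y\|$, the term of index $(j,k,l)$ vanishes unless
$r\ge e^{c(|j|-1)}$. So the indices $|j|>\ell$ contribute at most
$C\sum_{r\ge e^{c\ell}}r^{1-D}=O(e^{-c\ell})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG1} G. Aggarwal, A. Ghosh, \emph{Two central limit theorems in
Diophantine approximation}, arXiv:2306.02304.

\bibitem{AG2} G. Aggarwal, A. Ghosh, \emph{L\'evy--Khintchine theorems:
effective results and central limit theorems}, arXiv:2504.20718.

\bibitem{BG} M. Bj\"orklund, A. Gorodnik, \emph{Central limit theorems for
Diophantine approximants}, Math. Ann. 374 (2019); arXiv:1804.06084.

\bibitem{Brin} M. Brin, \emph{Topological transitivity of one class of dynamic
systems and flows of frames on manifolds of negative curvature}, Funct. Anal.
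Appl. 9 (1975).

\bibitem{CF1} R. Castorrini, K. Fernando, \emph{Limit theorems for toral
partially hyperbolic endomorphisms}, arXiv:2507.05959.

\bibitem{CF2} R. Castorrini, K. Fernando, \emph{Dolgopyat estimate for partially
hyperbolic systems: limit theorems and exponential mixing}, arXiv:2611.06314.

\bibitem{CHH} M. Cowling, U. Haagerup, R. Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. 387 (1988).

\bibitem{Dol} D. Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic
flows}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem{DFV} D. Dolgopyat, B. Fayad, I. Vinogradov, \emph{Central limit
theorems for simultaneous Diophantine approximations}, J. \'Ec. polytech. Math.
4 (2017); arXiv:1605.00311.

\bibitem{EMM} A. Eskin, G. Margulis, S. Mozes, \emph{Upper bounds and
asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of
Math. 147 (1998).

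\bibitem{Fuchs} M. Fuchs, \emph{On a problem of W. J. LeVeque concerning metric
Diophantine approximation}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{Gouezel} S. Gou\"ezel, \emph{Local limit theorem for nonuniformly
partially hyperbolic skew-products, and Farey sequences}, Duke Math. J. 147
(2009).

\bibitem{GH} Y. Guivarc'h, J. Hardy, \emph{Th\'eor\`emes limites pour une classe
de cha\^{\i}nes de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann.
Inst. H. Poincar\'e Probab. Statist. 24 (1988).

\bibitem{KK} A. Katok, A. Kononenko, \emph{Cocycles' stability for partially
hyperbolic systems}, Math. Res. Lett. 3 (1996).

\bibitem{KM1} D. Kleinbock, G. Margulis, \emph{Bounded orbits of
nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2,
171 (1996).

\bibitem{KM2} D. Kleinbock, G. Margulis, \emph{On effective equidistribution of
expanding translates of certain orbits in the space of lattices}, in Number
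Theory, Analysis and Geometry, Springer (2012).

\bibitem{Nag} S. V. Nagaev, \emph{Some limit theorems for stationary Markov
chains}, Theory Probab. Appl. 2 (1957).

\bibitem{Pene} F. P\`ene, \emph{Mixing and decorrelation in infinite measure:
the case of the periodic Sinai billiard}, Ann. Inst. H. Poincar\'e Probab.
Statist. 55 (2019).

\bibitem{Rogers} C. A. Rogers, \emph{Mean values over the space of lattices},
Acta Math. 94 (1955).

\bibitem{Schmidt} W. M. Schmidt, \emph{A metrical theorem in Diophantine
approximation}, Canad. J. Math. 12 (1960).

\bibitem{Siegel} C. L. Siegel, \emph{A mean value theorem in geometry of
numbers}, Ann. of Math. 46 (1945).

\bibitem{Tik} A. N. Tikhomirov, \emph{On the convergence rate in the central
limit theorem for weakly dependent random variables}, Theory Probab. Appl. 25
(1980).

\end{thebibliography}

\end{document}
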